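\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tm}{\widetilde m}
\newcommand{\Rz}{(\mathrm R_0)}
\newcommand{\Ri}{(\mathrm R_\infty)}

\begin{document}
\title{Limit laws for random concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxendale and Wong construct random concave functions on the unit simplex by rescaling the minimum, or a soft minimum, of independent random hyperplanes. They obtain a Poisson limit when the hyperplanes have a density which is asymptotically homogeneous at the origin. We determine all weak limits of their model, together with the conditions for convergence, with no assumption on the law of the hyperplanes, the scaling or the smoothing parameter. A limit which is not deterministic is a shifted minimum of Poisson hyperplanes, a Poisson sum of saturated hyperplanes, or a constant function with a scaled Poisson law. When an arbitrary affine function may be subtracted, we find in the same generality all limits which are not the sum of a deterministic function and a random affine one. We also prove Gaussian fluctuations in a range of smoothing parameters that was left open.
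\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
A Bayesian procedure whose unknown is a convex or concave function needs a probability measure on such functions. In convex regression, Hannah and Dunson \cite{HD11} build one from the maximum of random hyperplanes. In stochastic portfolio theory, a positive concave function on the open unit simplex $\Delta_n$ generates an investment strategy \cite{F02}, and averaging over strategies requires a law on these functions. With such applications in mind, Baxendale and Wong \cite{BW22} introduced the model
\begin{equation}\label{model}
\Psi_K=a_K\,\sm_{\lambda_K}(\ell_1,\dots,\ell_K),\qquad
\sm_\lambda(x_1,\dots,x_K)=-\frac1\lambda\log\Big(\frac1K\sum_{k=1}^Ke^{-\lambda x_k}\Big).
\end{equation}
Here $\ell_k(p)=\ip p{X_k}$, the $X_k$ are independent copies of a random vector $C$, and $\sm_\infty=\min$.

Their main theorem \cite[Theorem 3.5]{BW22} concerns the hardmin $\lambda_K=\infty$. It assumes that $C$ has a density $\rho$ such that $r^{n-\beta}\rho(rx)$ converges uniformly on $\Delta_n$, as $r\downarrow0$, to a non-trivial limit. Then $\Psi_K$ converges weakly for $a_K=K^{1/\beta}$, and the limit is the minimum of a Poisson family of hyperplanes. Under the same assumption, \cite[Theorems 5.1 and 5.2]{BW22} give limits, after subtraction of a constant, when $\lambda_K/K^{1/\beta}$ has a positive or infinite limit. These are sufficient conditions. They leave open which random concave functions the model can produce, and from which inputs.

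Two lines of earlier work are close to these questions. The hardmin belongs to extreme value theory, where Poisson representations and the role of regular variation are well understood; see \cite{R87,GHV90}, and \cite{DMR87,DMZ08} for convex hulls and stable laws on cones. At a single point $p$, the softmin is a function of a sum of random exponentials. Schlather \cite{S01}, Ben Arous, Bogachev and Molchanov \cite{BBM05} and Jan{\ss}en \cite{J10} found Gaussian, stable and Poisson-type limits for such scalar sums, starting from hypotheses on the tail and on the growth of the exponent. We go in the opposite direction: we assume only that a limit exists, and deduce the behavior of both the law and the parameters.

\subsection{Summary of the paper}
Throughout, $C$ is an arbitrary random vector with non-negative components, and $a_K>0$ and $\lambda_K\in(0,\infty]$ are arbitrary. The outcome is governed by $\theta_K=\lambda_K/a_K$. In Section \ref{sec:model} we show that every limit of \eqref{model} is deterministic if $1/K\ll\theta_K\ll\log K$.

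Section \ref{sec:limits} contains the main result, Theorem \ref{thm:main}. It states that \eqref{model} has exactly three families of non-deterministic limits, and identifies when each occurs. The first extends that of \cite{BW22} and corresponds to regular variation of $C$ at the origin. The other two come from the tail of $C$ at infinity. Proposition \ref{prop:det} gives the criteria for a deterministic limit.

We then allow an arbitrary affine function to be subtracted from $\Psi_K$. Theorems \ref{thm:ext}, \ref{thm:zero} and \ref{thm:theta} together give all limits which are not the sum of a deterministic function and a random affine function, with necessary and sufficient conditions. We do not classify the remaining centered limits when $\theta_K$ tends to zero or has no limit; that problem includes the scalar problem of \cite{S01,BBM05,J10}. Finally, Theorem \ref{thm:gauss} treats the range $1\ll\lambda_K\ll K^{1/\beta}$, which is missing from \cite{BW22}.

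The converse statements are the substance of the paper. Since $\lambda_K$ is arbitrary, the model has no built-in stability. A priori the bulk of the sample could add a deterministic component to a Poisson limit, and the parameters could oscillate. We exclude the first possibility by looking at indices where $a_K$ sets a record, and control the second by monotonicity and rigidity arguments.

\section{Concave functions on the simplex}\label{sec:model}

\subsection{Preliminaries}
Fix $n\ge2$. Write $\Delta_n=\{p\in(0,1)^n:\sum_ip_i=1\}$, $Q=[0,\infty)^n$, $\one=(1,\dots,1)$ and $|x|=\sum_i|x_i|$. Then
\begin{equation}\label{harnack}
(\min_ip_i)\,|x|\le\ip px\le|x|,\qquad p\in\Delta_n,\ x\in Q.
\end{equation}
Real-valued concave functions on $\Delta_n$ carry the topology of locally uniform convergence. Such convergence follows from convergence on a dense set \cite[Theorem 10.8]{R70}. By Skorokhod's theorem, applied to the values on a countable dense set, weak convergence (written $\Rightarrow$) is therefore equivalent to convergence of the finite dimensional distributions.

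Call an infinite set of indices \emph{regular} if the ratio of consecutive elements tends to $1$. A set of density one is regular. We use three classical facts. The first holds along any subsequence. The other two hold along any regular set, as one sees by giving each missing index the parameters of the nearest element.

\smallskip
\textbf{(F1)} \cite[Chapter 15]{K02}. Let $V_{K,1},\dots,V_{K,K}$ be i.i.d.\ random vectors with $\sum_kV_{K,k}-d_K\Rightarrow\xi$. Then $\xi$ is infinitely divisible, and $V_{K,1}-\mu_K\to0$ in probability for suitable constants $\mu_K$, such as the medians. For any such constants, $K\PP(V_{K,1}-\mu_K\in\cdot)$ converges to the L\'evy measure $\nu$ of $\xi$, when tested against bounded continuous functions vanishing near $0$.

If the summands are non-negative and $d_K=0$, one may take $\mu_K=0$, and $\xi$ is a constant drift $d\ge0$ plus the sum of the points of a Poisson process with intensity $\nu$. In the scalar case we then have $K\E(V_{K,1}\wedge y)\to d+\int(z\wedge y)\,\nu(dz)$ for all $y>0$. Conversely, if $K\E(V_{K,1}\wedge y)\to d$ for all $y>0$, then the sums tend to $d$ in probability.

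\textbf{(F2)} \cite[Propositions 0.2, 0.3, 1.13]{R87}. Let $F$ be a distribution function with left endpoint $x_*$. Suppose $KF((t+d_K)/a_K)\to G(t)$ at continuity points, where $G$ is finite, $G(-\infty)=0$ and $G(\infty)=\infty$. Then $G(t)=\kappa e^{t/\sigma}$ or $G(t)=\kappa(t-t_0)_+^\beta$, with $\kappa,\sigma,\beta>0$. In the second case $a_K\to\infty$ and $a_Kx_*-d_K\to t_0$. We also use the convergence of types theorem.

\textbf{(F3)} \cite[Proposition 0.4]{R87}. If $U$ is monotone, $x_K\to\infty$ and $KU(tx_K)\to\kappa t^\rho>0$ for all $t>0$, then $U$ is regularly varying with index $\rho$. In particular Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT87} apply to $U$.

\subsection{The probabilistic model}
Let $C$ take values in $Q$, and put
\[
\theta_K=\frac{\lambda_K}{a_K},\qquad c_K=\frac{\log K}{\theta_K},\qquad\tau_K=K\theta_K .
\]
Given $b_K\in\R^n$, let $Y_k=a_KX_k-b_K$ and $m_K=K\PP(Y_1\in\cdot)$. The centered model is
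\begin{equation}\label{centered}
\Phi_K(p)=\Psi_K(p)-c_K-\ip p{b_K}=-\frac1{\theta_K}\log\sum_{k=1}^Ke^{-\theta_K\ip p{Y_k}},
\end{equation}
where the last expression is read as a minimum if $\theta_K=\infty$. Every affine centering has this form. The choice $b_K=-c_K\one$ gives back $\Psi_K$, and $b_K=0$ is the centering of \cite[Section 5]{BW22}.

For small $\theta_K$ another representation is useful. Let $f_\tau(z)=(1-e^{-\tau z})/\tau$ and $f_0(z)=z$. Put $Z_k=a_KX_k/K$ and $\tm_K=K\PP(Z_1\in\cdot)$. Then
\begin{equation}\label{sum}
S_K(p):=\sum_{k=1}^Kf_{\tau_K}(\ip p{Z_k})=f_{\theta_K}(\Psi_K(p)).
\end{equation}
If $\tau_K$ is bounded then $\theta_K\to0$, so $S_K$ and $\Psi_K$ have the same weak limits.

\subsection{Deterministic limit for softmin}
\begin{lemma}\label{lem:mid}
Suppose $c_K\to\infty$ and $\tau_K\to\infty$ along a subsequence. Let $\psi_K(p)=-\theta_K^{-1}\log\E e^{-\lambda_K\ell_1(p)}$. If $\Psi_K(p)$ is tight or $\psi_K(p)$ is bounded, then $\Psi_K(p)-\psi_K(p)\to0$ in probability.
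\end{lemma}
\begin{proof}
The variable $W=e^{-\theta_K\Psi_K(p)}$ is an average of $K$ i.i.d.\ variables in $[0,1]$. Its mean is $w=e^{-\theta_K\psi_K(p)}$ and its variance is at most $(1-w)/K$. Suppose $\PP(\Psi_K(p)\le M)\ge1/2$. Then $w\ge e^{-\theta_KM}/2$, and Chebyshev's inequality gives $1-w\le\theta_KM+\sqrt{2(1-w)/K}$. Hence $1-w\le2\theta_KM+2/K$. Both bounds also hold if $\psi_K(p)\le M$. Therefore
\[
\E\Big(\frac Ww-1\Big)^2\le\frac{1-w}{Kw}\le
\begin{cases}2K^{M/c_K-1},&\theta_K\ge1,\\ 4e^M\theta_K^2\,(M/\tau_K+1/\tau_K^2),&\theta_K<1.\end{cases}
\]
This is $o(1\wedge\theta_K^2)$, so $\theta_K^{-1}\log(W/w)\to0$ in probability.
\end{proof}

\section{Weak limits}\label{sec:limits}

\subsection{Main results}
We consider regular variation of $C$ at the origin and at infinity.
\begin{itemize}
\item[$\Rz$] $K\PP(a_KC\in\cdot)\to m$ vaguely on $Q$, where $m\ne0$ and $m(rA)=r^\beta m(A)$ for some $\beta>0$.
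\item[$\Ri$] $\tm_K\to m$ when tested against bounded continuous functions vanishing near $0$. Here $m\ne0$ is a measure on $Q\setminus\{0\}$, finite away from $0$, and $m(rA)=r^{-\alpha}m(A)$ for some $\alpha>0$.
\end{itemize}
We always write $N$ for a Poisson process with intensity $m$.

\begin{theorem}\label{thm:main}
Let $C$, $a_K$ and $\lambda_K$ be arbitrary.

\textup{(i)} In each of the following cases $\Psi_K\Rightarrow\Psi$, and $\Psi$ is not deterministic.
\begin{itemize}
\item[(H)] $\Rz$ holds and $c_K\to c\in[0,\infty)$. Then $\Psi(p)=c+\inf_{x\in N}\ip px$.
\item[(S)] $\Ri$ holds with $\alpha<1$, and $\tau_K\to\tau\in[0,\infty)$. Then $\Psi(p)=\sum_{x\in N}f_\tau(\ip px)$.
\item[(P)] $K\PP(|Z_1|>z)\to\kappa\in(0,\infty)$ for every $z>0$, and $\tau_K\to\tau\in(0,\infty)$. Then $\Psi\equiv\Pi/\tau$, where $\Pi$ is Poisson with mean $\kappa$.
\end{itemize}

\textup{(ii)} Conversely, suppose $\Psi_K\Rightarrow\Psi$ and $\Psi$ is not deterministic. Then one of \textup{(H)}, \textup{(S)}, \textup{(P)} holds along a set of indices of density one, and $\Psi$ has the corresponding law. The condition holds along the whole sequence unless $\liminf\lambda_K=0$ and $\limsup\lambda_K=\infty$.
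\end{theorem}

In particular the hardmin has a non-deterministic limit if and only if $\Rz$ holds. The assumption of \cite{BW22} implies $\Rz$ by their Lemma 3.3. In $\Rz$ no density is needed, $m$ may be singular, and $a_K$ may contain a slowly varying factor.

\begin{remark}\label{rmk:sharp}
Every law listed in the theorem occurs. Take the law of $C$ proportional to $m$ on $\{|x|\le1\}$ for (H), and on $\{|x|>1\}$ for (S). For (P) take $\PP(|C|>x)=1/\log x$ for large $x$. Then choose $a_K$ and $\lambda_K$ accordingly. The exceptional indices in (ii) cannot be dispensed with; an example is given in the Appendix.
\end{remark}

\begin{example}
Let the components of $C$ be independent with $\PP(C_i>x)=x^{-\alpha}$ for $x\ge1$, where $0<\alpha<1$. Take $a_K=K^{1-1/\alpha}$ and $\lambda_K=\tau K^{-1/\alpha}$ with $\tau>0$. Then (S) holds, with $m$ carried by the axes. The limit is positive, real-analytic and strictly concave, and
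\[
\E\Psi(p)=\Gamma(1-\alpha)\,\tau^{\alpha-1}\sum_ip_i^\alpha .
\]
This is proportional to a power of the generating function of the diversity-weighted portfolio \cite{F02}. By contrast, the non-deterministic limits in \cite{BW22} are either locally piecewise affine or may take negative values.
\end{example}

Case (H) follows from a result on the centered model. Let $R(p,t)=\{x\in\R^n:\ip px\le t\}$. Let $m\neq0$ be a measure on $\R^n$ which is finite on all $R(p,t)$, $p\in\Delta_n$. We say that $m$ is of \emph{Weibull type} if $m(x_0+rA)=r^\beta m(x_0+A)$ for some $x_0\in\R^n$, some $\beta>0$ and all $r>0$. It is of \emph{Gumbel type} if $m(A+tv)=e^tm(A)$ for some $v\in\R^n$ and all $t\in\R$. In these two cases $m(R(p,t))$ equals
\[
\kappa(p)\,(t-\ip p{x_0})_+^\beta\qquad\text{and}\qquad\kappa(p)\,e^{t/\ip pv},
\]
respectively. Define
\[
G_K(p,t)=m_K(R(p,t)),\qquad\Lambda_K(p,t)=\int1\wedge e^{\theta_K(t-\ip px)}\,m_K(dx).
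\]
For an infinite exponent the integrand is read as the indicator of $R(p,t)$.

\begin{theorem}\label{thm:ext}
Suppose $\theta_K\to\theta\in(0,\infty]$. Then $\Phi_K$ converges weakly to a non-deterministic limit if and only if there is a measure $m$ of Weibull or Gumbel type such that, for all $p$ and $t$,
\begin{equation}\label{cond}
m_K\to m\ \text{ vaguely},\qquad\Lambda_K(p,t)\to\int1\wedge e^{\theta(t-\ip px)}\,m(dx)<\infty .
\end{equation}
The limit is $\Phi_{m,\theta}(p)=-\theta^{-1}\log\sum_{x\in N}e^{-\theta\ip px}$, with $\Phi_{m,\infty}(p)=\inf_{x\in N}\ip px$.

If $b_K=-d_K\one$ with $d_K\ge0$, the condition holds if and only if $d_K\to d<\infty$ and $\Rz$ holds. The limit is then $d+\Phi_{m,\theta}$, with $m$ as in $\Rz$.
\end{theorem}

With $b_K=0$ this extends \cite[Theorems 5.1 and 5.2]{BW22} and supplies their converse. The Appendix shows that the Gumbel type occurs. Every proof in this section remains valid when $K$ is restricted to a regular set.

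\subsection{Estimates for the softmin}
Let $M_K(p)=\min_k\ip p{Y_k}$. Then $M_K(p)\ge\Phi_K(p)$ and $\PP(M_K(p)>t)=(1-G_K(p,t)/K)^K$. We omit $p$ when it is fixed. Directly from the definitions, for $\delta>0$,
\begin{equation}\label{GL}
G_K(t)\le\Lambda_K(t)=\int_0^\infty e^{-s}G_K(t+s/\theta_K)\,ds\le G_K(t+\delta)+e^{-\theta_K\delta}\Lambda_K(t+\delta).
\end{equation}

\begin{lemma}\label{lem:tail}
For fixed $p$ we have
\begin{gather}
\PP(\Phi_K\le t)\le\Lambda_K(t),\qquad\PP(\Phi_K>t)\le e^{1-\Lambda_K(t)/2},\label{t1}\\
\PP(\Phi_K\le t,\ M_K>t+\delta)\le e^{-\theta_K\delta}\Lambda_K(t+\delta).\label{t2}
\end{gather}
Suppose that $\theta_K\to\infty$ and $\Phi_K(p)\Rightarrow\xi$ along a subsequence. Let $t^*$ be the essential supremum of $\xi$ and $H(t)=-\log\PP(\xi>t)$. Along that subsequence:
\begin{itemize}
\item[(i)] if $t<t^*$, then $\Lambda_K(t)$ is bounded, and $G_K(t)\to H(t)$ when $H$ is continuous at $t$;
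\item[(ii)] if $t>t^*$, then $\Lambda_K(t)\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequalities are immediate if $\theta_K=\infty$. Otherwise let $W_k=e^{\theta_K(t-\ip p{Y_k})}$, so that $\Phi_K\le t$ exactly when $\sum_kW_k\ge1$. Markov's inequality for $\sum_k1\wedge W_k$ gives the first bound. Applied to the sum of the $W_k$ with $\ip p{Y_k}>t+\delta$, it gives \eqref{t2}. The second bound in \eqref{t1} follows from $\PP(\sum_kW_k<1)\le e\,(\E e^{-W_1})^K$ and $1-e^{-w}\ge(1\wedge w)/2$.

If $t<t^*$, then $\Lambda_K(t)$ is bounded by \eqref{t1}. Whenever $\Lambda_K(t)$ is bounded, \eqref{t2} gives
\[
\PP(\Phi_K>t)\le\PP(M_K>t)\le\PP(\Phi_K>t-\delta)+o(1).
\]
This proves (i). It also proves (ii), since the middle term stays away from zero along any subsequence on which $\Lambda_K(t)$ is bounded.
\end{proof}

The next lemma turns a bound on one interval into a bound on a half-line. It relies on $\ell_1(p)$ being bounded below. Like Lemma \ref{lem:types}, it does not involve $\theta_K$.

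\begin{lemma}\label{lem:record}
Fix $p$, and suppose $0<\epsilon\le G_K(t_1)\le G_K(t_2)\le M$ for all large $K$, where $t_1<t_2$. If $B>\log(M/\epsilon)/(t_2-t_1)$, then there are a constant $A$ and a subsequence along which $G_K(t)\le Ae^{Bt}$ for all $t\ge t_1$.
\end{lemma}
\begin{proof}
Let $F$ be the distribution function of $\ell_1(p)$, let $\delta=t_2-t_1$, and let $x_K=(t_1+\ip p{b_K})/a_K$. For large $K$,
\[
F(x_K)\ge\epsilon/K,\qquad F(x_K+\delta/a_K)\le M/K .
\]
Both arguments therefore tend to the left endpoint of $F$, which is finite. So $a_K\to\infty$, and there are infinitely many $K$ such that $a_K\ge a_{K'}$ for all indices $K'\le K$. Fix a large such $K$.

Given $x\ge x_K$, let $K'$ be the largest index smaller than $\epsilon/F(x)$. There is $\eta\in(0,1)$, independent of $K$, such that if $F(x)\le\eta$, then $K'$ exists, satisfies the two displayed bounds, and has $M/K'\le e^{B\delta}F(x)$. We have $K'\le K$ because $F(x)\ge\epsilon/K$. We have $x<x_{K'}$ because $F(x)<\epsilon/K'$. Hence
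\[
F(x+\delta/a_K)\le F(x_{K'}+\delta/a_{K'})\le e^{B\delta}F(x).
\]
Iterate this until $F$ exceeds $\eta$, and use $F\le1$ afterwards. We get $F(x_K+j\delta/a_K)\le\eta^{-1}e^{Bj\delta}F(x_K)$ for all $j\ge0$. Multiplying by $K$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:types}
Suppose that for every $p$, $G_K(p,\cdot)$ converges at continuity points to a finite right-continuous function $G(p,\cdot)$ with $G(p,-\infty)=0$.
\begin{itemize}
\item[(i)] The restrictions of $m_K$ to each $R(p,t)$ are bounded and tight. Thus $(m_K)$ is vaguely relatively compact, and every limit point $m$ satisfies $m(R(p,t))=G(p,t)$. This part holds along any subsequence.
\item[(ii)] If $m_K\to m$ vaguely and $m$ is infinite, then $m$ is of Weibull or Gumbel type.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $p$ as a convex combination, with positive weights, of linearly independent $q_1,\dots,q_n\in\Delta_n$. The set $R(p,t)\setminus\bigcup_jR(q_j,-T)$ is bounded, and $G(q_j,-T)\to0$ as $T\to\infty$.

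(ii) Given $s>0$, choose indices $K'\sim K/s$. With $r_K=a_K/a_{K'}$ and $w_K=r_Kb_{K'}-b_K$ we have $m_K(r_KA+w_K)=(K/K')\,m_{K'}(A)$. Apply convergence of types to $\min_{k\le K'}\ell_k(p)$ for each $p$. This gives $r_K\to r(s)>0$ and $w_K\to w(s)$, so
\[
m(r(s)A+w(s))=s\,m(A),\qquad G\big(p,\,r(s)t+\ip p{w(s)}\big)=s\,G(p,t).
\]
Now use (F2). If $G(p,t)=\kappa(t-t_0(p))_+^\beta$, then $r(s)=s^{1/\beta}$ and $\ip p{w(s)}=(1-r(s))t_0(p)$. If $G(p,t)=\kappa e^{t/\sigma(p)}$, then $r(s)=1$ and $\ip p{w(s)}=\sigma(p)\log s$. Since $r(s)$ does not depend on $p$, the same case occurs for all $p$. Thus $w(s)=(1-r(s))x_0$ or $w(s)=v\log s$ for a fixed vector $x_0$ or $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
\emph{Sufficiency.} We use only \eqref{cond} and the facts that $m$ is infinite and does not charge the boundaries of the $R(p,t)$. By \eqref{cond}, the part of $\Lambda_K(p,t)$ coming from outside a large ball is uniformly small. If $\theta<\infty$, then for $s_j\ge0$,
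\[
\E\exp\Big(-\sum_js_je^{-\theta_K\Phi_K(p_j)}\Big)=\Big(1-\frac1K\int\Big[1-\exp\Big(-\sum_js_je^{-\theta_K\ip{p_j}x}\Big)\Big]m_K(dx)\Big)^K .
\]
The integrand is bounded by a multiple of $\sum_j1\wedge e^{-\theta_K\ip{p_j}x}$. So the right side tends to the Laplace transform of the Poisson sums, which are finite, positive and non-degenerate. If $\theta=\infty$, we get in the same way
\begin{equation}\label{void}
\PP(M_K(p_j)>t_j\text{ for all }j)\to\exp\Big(-m\Big(\bigcup_jR(p_j,t_j)\Big)\Big),
\end{equation}
and \eqref{t2} allows us to replace $M_K$ by $\Phi_K$.

\emph{Necessity.} Let $\Phi_K\Rightarrow\Phi$, with $\Phi(p_0)$ non-degenerate. We claim that the hypothesis of Lemma \ref{lem:types} holds, that $G(p,\infty)=\infty$, and that
\begin{equation}\label{claim}
\Lambda_K(p,t)\to\int_0^\infty e^{-s}G(p,t+s/\theta)\,ds<\infty .
\end{equation}

Let $\theta=\infty$. For $\xi=\Phi(p_0)$ there are continuity points $t_1<t_2<t^*$ with $H(t_1)>0$. By Lemmas \ref{lem:tail}(i) and \ref{lem:record} and by \eqref{GL}, there is a subsequence along which $\Lambda_K(p_0,t)$ is bounded for every $t$. Lemma \ref{lem:tail}(ii) shows that $\Phi(p_0)$ is unbounded above. Any $p\in\Delta_n$ can be written as $\epsilon p_0+(1-\epsilon)q$ with $q\in\Delta_n$ and $0<\epsilon<1$, and then
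\[
\Lambda_K(p,\epsilon t+(1-\epsilon)t')\le\Lambda_K(p_0,t)+\Lambda_K(q,t').
\]
Fix $t'$ below the essential supremum of $\Phi(q)$. The right side is bounded for every $t$, so $\Phi(p)$ is unbounded above too. Lemma \ref{lem:tail}(i) now gives $G_K(p,\cdot)\to G(p,\cdot):=-\log\PP(\Phi(p)>\cdot)$. This function is continuous by (F2), and \eqref{claim} follows from \eqref{GL}.

Let $\theta<\infty$. Apply (F1) to $\sum_ke^{-\theta_K\ip p{Y_k}}\Rightarrow e^{-\theta\Phi(p)}$, with L\'evy measure $\nu_p$ and drift $d$. It gives $G(p,t)=\nu_p[e^{-\theta t},\infty)$, and it gives \eqref{claim} with an additional term $de^{\theta t}$. Since $\nu_{p_0}\ne0$, Lemma \ref{lem:types}(i) shows that $\nu_p\ne0$ for all $p$. As $\int(1\wedge z)\,\nu_p(dz)<\infty$, we have $e^{-\theta t}G(p,t)\to0$ as $t\to\infty$. So, taking $t_2$ large, we may apply Lemma \ref{lem:record} with some $B<\theta$. Along the resulting subsequence \eqref{claim} holds by dominated convergence. Hence $d=0$, and \eqref{claim} holds along the whole sequence. Finally $\nu_p$ is infinite, because $e^{-\theta\Phi(p)}>0$. This proves the claim.

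By (F2), $G(p,\cdot)$ is continuous. Hence each vague limit point $m$ satisfies \eqref{cond} along a subsequence, and $\Phi$ has the law of $\Phi_{m,\theta}$. This law determines $m$. Indeed, take linearly independent $q_1,\dots,q_n\in\Delta_n$. If $\theta<\infty$, the L\'evy measure of $(e^{-\theta\Phi(q_j)})_j$ is the image of $m$ under an injective map. If $\theta=\infty$, then \eqref{void} and inclusion--exclusion determine $m(\bigcap_jR(q_j,t_j))$, which is the distribution function of $m$ in the coordinates $\ip{q_j}x$. Thus $m_K\to m$, and Lemma \ref{lem:types}(ii) applies.

\emph{The case $b_K=-d_K\one$.} Here $m$ is carried by $Q$, so it is of Weibull type. Let $x_*(p)\ge0$ be the left endpoint of the law of $\ell_1(p)$. By (F2), $a_K\to\infty$ and $a_Kx_*(p)+d_K\to\ip p{x_0}$. Thus $x_*(p)=0$, $d_K\to d$ and $x_0=d\one$, which gives $\Rz$. Conversely, $\Rz$ implies $K\PP(a_K\ell_1(p)\le t)\to\kappa(p)t^\beta$. By (F2), (F3) and Potter's bounds,
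\begin{equation}\label{potter}
K\PP(a_K\ell_1(p)\le t)\le A_p(1+t)^{\beta+1},\qquad t\ge0,
\end{equation}
for large $K$. Now \eqref{cond} follows from \eqref{GL} by dominated convergence.\qed

\subsection{Sums of saturated hyperplanes}
\begin{proposition}\label{prop:sum}
Suppose that $\tau_K$ is bounded and that $f_{\tau_K}(\ip p{Z_1})\to0$ in probability for all $p$. Suppose that $S_K-d_K$ converges in finite dimensional distributions for some deterministic functions $d_K$, and that the limit has a non-zero L\'evy measure at some point. Then $\tau_K$ converges, and either \textup{(P)} holds or $\Ri$ holds with $\alpha<2$. In the latter case $\alpha<1$ if $d_K=0$.
\end{proposition}
\begin{proof}
By \eqref{harnack} and concavity, $f_\tau(\ip qx)\ge(\min_iq_i)f_\tau(\ip px)$. So by (F1) the L\'evy measure is non-zero at every point. Fix $p$, call this measure $\nu$, and let $e_K=a_K/K$ and
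\[
U(v)=\inf\{x\ge0:\PP(\ell_1(p)>x)\le v\},\qquad g(u)=\inf\{y>0:\nu(y,\infty)\le u\}.
\]
The function $g$ is finite, non-increasing, right-continuous and not identically zero. It satisfies $\int_1^\infty g^2<\infty$, and $\int_1^\infty g<\infty$ if $d_K=0$. For real $r\to\infty$ let $K$ be the largest index not exceeding $r$. Inverting the convergence in (F1), we get
\begin{equation}\label{quant}
f_{\tau_K}\big(e_KU(u/r)\big)\to g(u)
\end{equation}
at continuity points of $g$. In particular $g\le1/\limsup\tau_K$. Define
\[
\tau=\liminf\tau_K,\qquad\chi=f_\tau^{-1}\circ g,\qquad\rho(s)=\limsup_{v\downarrow0}\frac{U(sv)}{U(v)}\quad(s>1),
\]
where $f_\tau^{-1}(1/\tau)=\infty$. We claim that
\begin{equation}\label{ratio}
\rho(u'/u)=\chi(u')/\chi(u)
\end{equation}
for continuity points $u<u'$ with $\chi(u)>0$ and $\chi(u')<\infty$.

Along a sequence with $\tau_K\to\tau$, the ratio $U(u'/r)/U(u/r)$ tends to the right side of \eqref{ratio}. If $g(u)=g(u')$ this proves the claim, since $\rho\le1$. If $g(u)>g(u')$, then along a sequence with $\tau_K\to\sigma\geq\tau$ the ratio tends to $f_\sigma^{-1}(g(u'))/f_\sigma^{-1}(g(u))$. This is non-increasing in $\sigma$, because $f_\sigma^{-1}(y)=\sum_{j\ge1}\sigma^{j-1}y^j/j$ and the ratios $(g(u')/g(u))^j$ of the coefficients decrease. So the claim holds.

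Let $I$ be the interval on which $0<\chi<\infty$. Suppose first that $I$ has an interior point. Then $\rho(s)>0$ for $s$ near $1$. If $I$ had an endpoint in $(0,\infty)$, then \eqref{ratio} with $u,u'$ on either side of it would give $\rho(s)=0$ for $s$ arbitrarily near $1$. Hence $I=(0,\infty)$. By right-continuity, $\chi(su)=\rho(s)\chi(u)$ for all $u>0$ and $s>1$. Being monotone, $\chi$ is a multiple of a power of $u$. Since $\chi\sim g$ at infinity, this power is $u^{-1/\alpha}$ with $0<\alpha<2$, and $\alpha<1$ if $d_K=0$.

If $I$ has no interior point, then $\chi=\infty$ on some interval $(0,\kappa)$ and $\chi=0$ on $(\kappa,\infty)$, where $0<\kappa<\infty$. In this case $\tau>0$, and we set $\alpha=0$.

In both cases $\chi(0+)=\infty$, so $g(0+)=1/\tau$. Hence $\limsup\tau_K\le\tau$, that is, $\tau_K\to\tau$. Now \eqref{quant} gives $e_KU(u/K)\to\chi(u)$ at continuity points, or equivalently
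\[
K\PP(\ip p{Z_1}>z)\to\kappa(p)z^{-\alpha},\qquad z>0,
\]
with $\kappa(p)>0$. By \eqref{harnack}, $\alpha$ does not depend on $p$. If $\alpha=0$, the choice $p=\one/n$ gives (P).

If $\alpha>0$, the measures $\tm_K$ are bounded and tight away from $0$. Let $q_1,\dots,q_n\in\Delta_n$ be linearly independent. By (F1), the injective map $x\mapsto(f_\tau(\ip{q_j}x))_j$ sends every limit point of $\tm_K$ to the same L\'evy measure. Thus $\tm_K$ converges to some $m$. If $K'\sim sK$, the last display forces $e_{K'}/e_K\to s^{-1/\alpha}$. This gives $m(A)=s\,m(s^{1/\alpha}A)$, which is $\Ri$.
\end{proof}

Under $\Ri$ or (P) we must have $a_K/K\to0$. So by (F3), $\PP(|C|>x)$ is regularly varying with index $-\alpha$, where $\alpha=0$ in case (P). Karamata's theorem gives
\begin{equation}\label{karamata}
\lim_{\epsilon\downarrow0}\limsup_{K\to\infty}\int_{|x|\le\epsilon}|x|^j\,\tm_K(dx)=0\qquad\text{for }j>\alpha .
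\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
(i) Case (H) is Theorem \ref{thm:ext} with $\theta=\infty$ and $d_K=c_K$. In the other cases it suffices to treat $S_K$. Since $f_\tau(z)\le z$, \eqref{karamata} with $j=1$ shows that the terms with $|Z_k|\le\epsilon$ are negligible as $\epsilon\downarrow0$. Under (S) the remaining $Z_k$ converge to the points of $N$ in $\{|x|>\epsilon\}$. Under (P) their number converges to $\Pi$ and they tend to infinity, so each contributes $1/\tau$ in the limit.

(ii) Let $\mathcal K_h=\{K:\theta_K\ge1\}$ and $\mathcal K_s=\{K:\theta_K<1\}$. By Lemma \ref{lem:mid}, no subsequence has both $c_K\to\infty$ and $\tau_K\to\infty$. So $c_K$ is bounded on $\mathcal K_h$, whence $\theta_K\to\infty$ there, and $\tau_K$ is bounded on $\mathcal K_s$.

If $\mathcal K_h$ is regular, Theorem \ref{thm:ext} gives (H) along it. If $\mathcal K_s$ is regular, (F1) and Proposition \ref{prop:sum} give (S) or (P) along it. In either case part (i) identifies $\Psi$. This finishes the proof if one of the two sets is finite. Assume that both are infinite. We must show that $\lambda_K$ has both $0$ and $\infty$ as limit points, and that one of the sets has density zero.

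Fix $p$ such that $\xi=\Psi(p)$ is non-degenerate, and let $H(t)=-\log\PP(\xi>t)$. By (F1) along $\mathcal K_s$, $\xi$ is infinitely divisible with a L\'evy measure $\nu\ne0$. So $\xi$ dominates a multiple of a Poisson variable. Hence $H$ is finite and $H(t)=O(t\log t)$ as $t\to\infty$. By Lemma \ref{lem:tail}(i), at continuity points,
\begin{equation}\label{hardcol}
K\PP(c_K+a_K\ell_1(p)\le t)\to H(t)\qquad\text{along }\mathcal K_h .
\end{equation}
Taking $t$ large shows that $a_K$ stays away from $0$, so $\lambda_K\to\infty$ along $\mathcal K_h$. Along $\mathcal K_s$ the summands $(1-e^{-\lambda_K\ell_1(p)})/\tau_K$ tend to $0$ in probability, so $\lambda_K\to0$.

Say that a set \emph{has a ratio} if it contains sequences $K,K'\to\infty$ with $K'/K\to s\in(1,\infty)$. A set without a ratio meets $[K,2K]$ in $o(K)$ points, and so has density zero. Suppose for a contradiction that both sets have a ratio.

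For $\mathcal K_h$, \eqref{hardcol} and convergence of types give $H(rt+w)=sH(t)$ for some $r>0$ and $w\in\R$. Since $H$ is non-decreasing and eventually positive, $r\ge1$. Since $H$ vanishes on the negative axis, $r\ne1$. Iterating, we find $H(t)\asymp t^\beta$ as $t\to\infty$ for some $\beta>0$, and $\beta\le1$ by the bound above. So $\xi$ does not have all exponential moments, and $\nu$ has unbounded support.

The summands of $S_K$ are at most $1/\tau_K$, so $\tau_K\to0$ along $\mathcal K_s$. With $e_K=a_K/K$ it follows that $K\PP(e_K\ell_1(p)>z)\to\bar\nu(z):=\nu(z,\infty)>0$ along $\mathcal K_s$, at continuity points. Now let $K,K'\in\mathcal K_s$ with $K'/K\to s>1$. We may assume that $e_K/e_{K'}\to r\in[0,\infty]$. Then
\[
K'\PP\big(e_{K'}\ell_1(p)>ze_{K'}/e_K\big)\to s\,\bar\nu(z).
\]
If $r\le1$, this gives $s\bar\nu(z)\le\bar\nu(z)$, which is false. So $r>1$, and $s\bar\nu(z)\ge\bar\nu(z/r')$ for any $r'\in(1,r)$. Hence $\bar\nu(z)\ge z^{-B}$ for some $B$ and all large $z$. Since $\PP(\xi>t)\ge1-e^{-\bar\nu(t)}$, we get $H(t)=O(\log t)$. This contradicts $H(t)\asymp t^\beta$.\qed

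\subsection{Deterministic limits}
Every non-negative concave function $\phi$ is a limit of \eqref{model}. To see this, take $a_K=1$, $\lambda_K=\infty$, and $C$ with support $\{x\in Q:\ip{\cdot}x\ge\phi\}$. Every subsequence has a further subsequence in one of the three ranges below, so the next result decides convergence to $\phi$ in all cases.

\begin{proposition}\label{prop:det}
Along a subsequence, $\Psi_K\to\phi$ in probability if and only if the following holds for all $p$.
\begin{itemize}
\item[(i)] When $c_K$ is bounded: $\Lambda_K(p,t)$, formed with $b_K=-c_K\one$, tends to $0$ for $t<\phi(p)$ and to $\infty$ for $t>\phi(p)$.
\item[(ii)] When $c_K\to\infty$ and $\tau_K\to\infty$: $\psi_K(p)\to\phi(p)$.
\item[(iii)] When $\tau_K$ is bounded: $K\E[f_{\tau_K}(\ip p{Z_1})\wedge y]\to\phi(p)$ for all $y>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from Lemma \ref{lem:tail} and \eqref{GL}, part (ii) from Lemma \ref{lem:mid}, and part (iii) from \eqref{sum} and (F1).
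\end{proof}

\section{Diagonal limits}

\subsection{Main results}
We return to the centered model \eqref{centered}. Say that $\Phi$ has \emph{random curvature} if it is not the sum of a deterministic function and a random affine function. Equivalently, some second difference $2\Phi(p)-\Phi(p+h)-\Phi(p-h)$ is non-degenerate. Let $u_K=\int_{|x|\le1}x\,\tm_K(dx)$.

\begin{theorem}\label{thm:zero}
Suppose $\theta_K\to0$. Then $\Phi_K$ converges weakly to a limit with random curvature if and only if $\tau_K\to\tau\in(0,\infty)$, condition $\Ri$ holds with $\alpha<2$ and with $m$ not carried by $\R\one$, and $u_K-b_K-c_K\one$ converges to some $w\in\R^n$. The limit is
\begin{equation}\label{comp}
\ip pw+\lim_{\epsilon\downarrow0}\Big\{\sum_{x\in N,\ |x|>\epsilon}f_\tau(\ip px)-\int_{\epsilon<|x|\le1}\ip px\,m(dx)\Big\}.
\end{equation}
\end{theorem}

These laws are analogous to the limits of truncated heavy-tailed sums in the intermediate regime of \cite{CS12}. The next result shows that Theorems \ref{thm:ext} and \ref{thm:zero} account for all limits with random curvature, whatever $C$, $a_K$, $\lambda_K$ and $b_K$ may be.

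\begin{theorem}\label{thm:theta}
If $\Phi_K$ converges weakly to a limit with random curvature, then $\theta_K$ converges in $[0,\infty]$.
\end{theorem}

Thus under $\Rz$, slowly growing $\lambda_K$ cannot produce random curvature. Instead there is a deterministic shape with Gaussian fluctuations. For $s\in(0,\infty)^n$ let
\[
L(s)=\E e^{-\ip sC},\qquad\widehat L(s)=\int e^{-\ip sx}\,m(dx)\Big/\int e^{-|x|}\,m(dx).
\]

\begin{theorem}\label{thm:gauss}
Suppose that $\Rz$ holds, $\lambda_K\to\infty$ and $\theta_K\to0$. Then $r_K=KL(\lambda_K\one)\to\infty$, and
\[
\sqrt{r_K}\,\big\{\theta_K\Psi_K(p)+\log L(\lambda_Kp)\big\}
\]
converges weakly, in the locally uniform topology, to a centered Gaussian field with covariance $\widehat L(p+q)/(\widehat L(p)\widehat L(q))$. In particular $\theta_K\Psi_K+\log L(\lambda_K\one)\to-\log\widehat L$ in probability.
\end{theorem}

For instance, suppose $m$ has density proportional to $\prod_ix_i^{\beta_i-1}$, as in \cite[Section 4]{BW22}. Then the shape is $\sum_i\beta_i\log p_i$ and the covariance is $\prod_i(p_iq_i/(p_i+q_i))^{\beta_i}$.

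\subsection{Proof of Theorem \ref{thm:zero}}
\emph{Sufficiency.} Suppose that $\tau_K\to\tau\in(0,\infty)$ and that $\Ri$ holds with $\alpha<2$. In $S_K(p)-\ip p{u_K}$, the terms with $|x|>\epsilon$ converge to the expression in braces in \eqref{comp}. Since $|f_\tau(z)-z|\le\tau z^2/2$ for $z\geq0$, the rest has mean and variance $O(\int_{|x|\le\epsilon}|x|^2\,d\tm_K)$. It is negligible by \eqref{karamata}.

The Cauchy--Schwarz inequality and \eqref{karamata} also give $u_K=o(\sqrt K)$. Hence $\theta_KS_K(p)^2\to0$, and $\Psi_K-S_K\to0$ in probability by \eqref{sum}. So $\Psi_K-\ip\cdot{u_K}$ converges to \eqref{comp} with $w=0$. The second differences of this limit are $\sum_{x\in N}2\tau^{-1}e^{-\tau\ip px}(\cosh(\tau\ip hx)-1)$. They are all degenerate exactly when $m$ is carried by $\R\one$.

\emph{Necessity.} Let $\Phi_K\Rightarrow\Phi$, with a non-degenerate second difference at $(p,h)$. For finite $\theta_K$ we have
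\begin{equation}\label{V}
f_{\theta_K}(\Phi_K(q))=\theta_K^{-1}-\sum_{k=1}^KV_k(q),\qquad V_k(q)=\omega_K(q)\,e^{-\lambda_K\ell_k(q)},
\end{equation}
where $\omega_K(q)=\theta_K^{-1}e^{\theta_K\ip q{b_K}}$. The left side converges to $\Phi$. So $\theta_K\sum_kV_k(q)\to1$ in probability, and (F1) applies to $V=V_1$, with medians $\mu_K(q)$. It also applies to the non-negative variable
\[
D=V(p+h)+V(p-h)-2V(p)=\big(\sqrt{V(p+h)}-\sqrt{V(p-h)}\big)^2 .
\]
Thus $D\to0$ in probability, and for some $\epsilon>0$,
\begin{equation}\label{jump}
\liminf_{K\to\infty} K\PP(D>\epsilon)>0 .
\end{equation}
It follows that the L\'evy measure $\nu_q$ of $\Phi(q)$ is non-zero for some $q\in\{p,p\pm h\}$.

\emph{Step 1: subsequences with $\lambda_K\to0$.} Here $K^{-1}\sum_ke^{-\lambda_K\ell_k(q)}\to1$ in probability. Hence $\tau_K\omega_K(q)\to1$ and $\mu_K(q)\sim1/\tau_K$. If $\tau_K\to\infty$ along a further subsequence, then $D\le3/\tau_K$ eventually, contrary to \eqref{jump}. If $\tau_K\to0$, then for every $\eta>0$,
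\[
K\PP\big(|\sqrt{V(q)}-\sqrt{\mu_K(q)}|>\eta\big)\le K\PP\big(|V(q)-\mu_K(q)|>\eta\sqrt{\mu_K(q)}\big)\to0 .
\]
So outside an event of probability $o(1/K)$, $\sqrt D$ is within $2\eta$ of a constant. This constant tends to $0$ because $D\to0$ in probability, again contrary to \eqref{jump}. Thus $\tau_K$ stays away from $0$ and $\infty$. Consequently
\begin{equation}\label{V2}
\omega_K(q)-V(q)=\tau_K\omega_K(q)\,f_{\tau_K}(\ip q{Z_1})
\end{equation}
is non-negative and tends to $0$ in probability. By (F1), every $\nu_q$ is carried by $(0,\infty)$.

\emph{Step 2: subsequences with $\lambda_K\ge\lambda_0>0$.} Suppose $\ell_1(q)$ is non-degenerate. Choose $x<x'$ such that $\ell_1(q)\le x$ and $\ell_1(q)\ge x'$ both have positive probability. Since $V(q)-\mu_K(q)\to0$ in probability, for each $\eta>0$ we eventually have
\[
\mu_K(q)-\eta\le e^{-\lambda_0(x'-x)}(\mu_K(q)+\eta).
\]
Hence $V(q)\to0$ in probability. As $C$ is not constant, the remaining $q$ lie in a proper linear subspace, and convexity of $V$ gives the same conclusion for them. So every $\nu_q$ is carried by $(-\infty,0)$. Comparing with Step 1, either $\lambda_K\to0$ or $\liminf\lambda_K>0$ along the whole sequence.

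\emph{Step 3: $\liminf\lambda_K>0$ is impossible.} Write $V(q)=e^{-\ip qT}$, where $T=\lambda_KC-b_K'$ for a constant vector $b_K'$. In this step, define $m_K$ and $G_K$ with $T$ in place of $Y_1$. Apply (F1) at each point, and jointly at $n$ linearly independent points. This shows that the hypothesis of Lemma \ref{lem:types} holds and that $m_K\to m$ vaguely. Also $m\ne0$, since some $\nu_q\ne0$.

Suppose $\liminf_{t\to\infty}e^{-t}G(p,t)=0$. Then Lemma \ref{lem:record} applies with some $B<1$, so $K\E(1\wedge V(p))$ is bounded along a subsequence. Together with $G(p,-\infty)=0$, this makes $\sum_kV_k(p)$ tight along that subsequence, which is false. So $G(p,t)$ grows at least like $e^t$. By Lemma \ref{lem:types}(ii), $m$ is of Gumbel type with $\ip pv\le1$. Hence $m$ is the image of a product $\sigma(dy)\,e^tdt$ under $(y,t)\mapsto y+tv$.

Regard $D$ as the function $D(x)=2e^{-\ip px}(\cosh\ip hx-1)$ of $x=T$. By (F1) and vague convergence, $\int1\wedge D\,dm<\infty$. For $t\ge0$,
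\[
e^t\big(1\wedge D(y+tv)\big)\ge1\wedge e^{-\ip py}\big(\ip hy+t\ip hv\big)^2 .
\]
The right side is integrable in $t$ only if $\ip hy=\ip hv=0$. Thus $D=0$ $m$-almost everywhere. The closed set $\{D\ge\epsilon\}$ lies in a union $R(p+h,t)\cup R(p-h,t)$, on which the $m_K$ are tight. So $m_K\{D\ge\epsilon\}\to0$, contrary to \eqref{jump}.

\emph{Step 4.} We now know that $\lambda_K\to0$. By \eqref{V}, \eqref{V2} and $\tau_K\omega_K\to1$, we have $S_K-d_K\Rightarrow\Phi$ in finite dimensional distributions for suitable $d_K$. So Proposition \ref{prop:sum} applies, and $\tau=\lim\tau_K>0$ by Step 1. Under (P), for each $\eta>0$ we would have $|Z_1|\le\eta$ or $|Z_1|>1/\eta$ outside an event of probability $o(1/K)$. In both cases $D$ is small, contrary to \eqref{jump}. Hence $\Ri$ holds with $\alpha<2$.

By the first part of the proof, $\Psi_K-\ip\cdot{u_K}$ converges weakly. Since $\Phi_K$ does too, $u_K-b_K-c_K\one$ converges. Random curvature then shows that $m$ is not carried by $\R\one$.\qed

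\subsection{Proof of Theorem \ref{thm:theta}}
Let $\Phi$ be the limit. We first record three consequences of $\theta_K$ having a finite limit point $\vartheta$.

(a) By \eqref{V} and (F1), $f_\vartheta(\Phi)$ has infinitely divisible finite dimensional distributions. So a linear combination of its values is either degenerate or unbounded.

(b) Almost surely $\Phi$ is real-analytic along every line, and $\partial_h^4\Phi\le2\vartheta(\partial_h^2\Phi)^2$. To see this, use Skorokhod's theorem to make the convergence almost sure along the subsequence. On a line, the second derivative of $\sum_kV_k$ is the Laplace transform of a positive measure. Its integrals over compact intervals are bounded, because the concave functions \eqref{V} converge. Being convex and non-negative, it is therefore locally bounded, and so is its holomorphic extension. By Montel's theorem the limit is analytic and all derivatives converge. Finally, $-\theta_K\partial_h^j\Phi_K$ is the $j$th cumulant $\kappa_j$ of a probability measure. We always have $\kappa_4\ge-2\kappa_2^2$, with equality for a symmetric two-point law.

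(c) If $\vartheta>0$, then (F1) and Lemma \ref{lem:types}(i) give the representation
\[
e^{-\vartheta\Phi(p)}=\gamma(p)+\sum_{x\in N}e^{-\vartheta\ip px},
\]
where $N$ has intensity $m\ne0$. The drift $\gamma(p)\ge0$ is the essential infimum of the left side. It is continuous, and smooth along lines, because the other two terms are.

Suppose now that $\theta<\theta'$ are two limit points.

\emph{Case $\theta'<\infty$.} Use (c) with $\vartheta=\theta'$. Suppose the support of $m$ contains $x,x'$ with $x-x'\notin\R\one$. Fix $p$, and a direction $h$ with $\sum_ih_i=0$ and $\ip h{x-x'}\ne0$. Fix small neighborhoods of $x$ and $x'$. With positive probability, $N$ has prescribed large numbers of points in them, while the remaining terms and their first four derivatives at $p$ stay below a fixed bound. Choose the numbers so that the two groups contribute almost equally at $p$. Then $\partial_h^4\Phi(p)/(\partial_h^2\Phi(p))^2$ is as close as we like to $2\theta'$. This contradicts (b) with $\vartheta=\theta$.

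So $m$ is carried by a line $y+\R\one$, and
\[
\Phi(p)=\ip py-\frac1{\theta'}\log(\widetilde\gamma(p)+T)
\]
for a continuous $\widetilde\gamma\geq0$ and a non-degenerate variable $T\ge0$. By random curvature $\widetilde\gamma$ is not constant, so we can choose $p,q$ with $\widetilde\gamma(p)>\widetilde\gamma(q)>0$. Consider
\[
\log\frac{\widetilde\gamma(p)+T}{\widetilde\gamma(q)+T}\quad\text{if }\theta=0,\qquad(\widetilde\gamma(p)+T)^{\theta/\theta'}-(\widetilde\gamma(q)+T)^{\theta/\theta'}\quad\text{if }\theta>0 .
\]
This variable is bounded and non-degenerate. Up to a constant it is a linear combination of $f_\theta(\Phi(p))$ and $f_\theta(\Phi(q))$, which contradicts (a).

\emph{Case $\theta'=\infty$.} We work along a subsequence with $\theta_K\to\infty$. Let $t^*(p)$ be the essential supremum of $\Phi(p)$, and let $t<t^*(p)$. By continuity of $\Phi$, we have $t^*>t$ on a small simplex $\Sigma$ around $p$. Lemma \ref{lem:tail}(i) and \eqref{t2} give $t\wedge\Phi_K-t\wedge M_K\to0$ in probability at each point of $\Sigma$. A hyperplane which goes below $t$ on $\Sigma$ does so at a vertex, so the number of such hyperplanes has bounded mean. Therefore $t\wedge\Phi$ is almost surely a minimum of finitely many affine functions inside $\Sigma$. By (b), $\Phi$ is affine on the event $\{\Phi(p)<t\}$.

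Let $p$ and $t$ range over countable dense sets. We see that almost surely $\Phi$ is either affine or equal to one fixed function $\phi$, which agrees with $t^*$ on a dense set. By random curvature, $\phi$ is not affine and both alternatives have positive probability. If $\theta=0$, the second differences of $\Phi$ are bounded, contrary to (a). If $\theta>0$, then $\gamma=e^{-\theta\phi}$ in (c), so $\gamma(p)^2<\gamma(p+h)\gamma(p-h)$ for some $p$ and $h$. By the Cauchy--Schwarz inequality, this strict inequality persists when the Poisson sum is added. So $\Phi$ is never affine, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}
By $\Rz$ and \eqref{potter}, $KL(a_Ks)\to\int e^{-\ip sx}m(dx)$. Since $L$ is monotone and $a_{K+1}/a_K\to1$, it follows that $\widehat L_K(s):=L(\lambda_Ks)/L(\lambda_K\one)\to\widehat L(s)$. The convergence is locally uniform by convexity. For each $\eta>0$ we eventually have $r_K\ge KL(\eta a_K\one)$, and the right side tends to $\eta^{-\beta}\int e^{-|x|}m(dx)$. So $r_K\to\infty$.

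For $z\in\mathbb C^n$ whose components have positive real part, let
\[
W_K(z)=r_K^{-1/2}\sum_{k=1}^K\big(e^{-\lambda_K\ip z{X_k}}-L(\lambda_Kz)\big).
\]
At real points $p,q$ the covariance is $\widehat L_K(p+q)-\widehat L_K(p)L(\lambda_Kq)$, which tends to $\widehat L(p+q)$. The summands are bounded by $2r_K^{-1/2}$, so Lindeberg's theorem gives Gaussian finite dimensional limits.

For tightness we use holomorphic extension, as is usual for random energy models \cite{KK14}. The bound $\E|W_K(z)|^2\le\widehat L_K(2\operatorname{Re}z)$ is locally uniform. By the mean value inequality, the supremum of $|W_K|$ over a compact set has bounded second moment, and Montel's theorem gives tightness. The theorem now follows from the identity
\[
\theta_K\Psi_K(p)+\log L(\lambda_Kp)=-\log\Big(1+\frac{W_K(p)}{\sqrt{r_K}\,\widehat L_K(p)}\Big).
\]
\qed

\appendix
\section*{Miscellaneous proofs}

\emph{The exceptional indices in Theorem \ref{thm:main} can be infinite in number.} Let $C=X\one$, where $\PP(X>x)=x^{-1/2}$ for $x\ge4$. With $a_K=1/K$ and $\lambda_K=K^{-3}$, condition (S) holds with $\tau=0$. The limit is a constant function whose value $\xi$ is positive $\frac12$-stable, whatever the law of $X$ on $[0,4)$.

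Let $H(t)=-\log\PP(\xi>t)$, and let $\eta_j$ be the measure $dH$ restricted to $[1/j,j]$. Choose integers $K_j>j$ growing so fast that
\[
K_j>j^2K_{j-1},\qquad\sum_jH(j)/K_j\le\tfrac12,\qquad K_j\sum_{i>j}H(i)/K_i\to0 .
\]
On $[0,4)$ give $X$ the law $\sum_jK_j^{-1}\eta_j(K_j\,\cdot)$, with the remaining mass at $1$. Then $K_j\PP(K_jX\le t)\to H(t)$. So the limit is unchanged if we reset $a_{K_j}=K_j$ and $\lambda_{K_j}=\infty$. After this change none of (H), (S), (P) holds along the whole sequence.

\medskip
\emph{The Gumbel type occurs in Theorem \ref{thm:ext}.} Let $\zeta$ be standard exponential, let $W$ be an independent random vector in $Q$, and let $C=(1+\zeta)^{-1}\one+(1+\zeta)^{-2}W$. With $l=1+\log K$, take $a_K=l^2$ and $b_K=l\one$, and let $\theta_K\to\theta\in(1,\infty]$. The variable $t=\log K-\zeta$ has density $e^t/K$ on $(-\infty,\log K]$, and
\[
a_KC-b_K=\frac{lt}{l-t}\,\one+\frac{l^2}{(l-t)^2}\,W\ge t\one .
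\]
By dominated convergence \eqref{cond} holds, where $m$ is the image of $e^tdt\,\PP(W\in dy)$ under $(t,y)\mapsto t\one+y$.

\end{document}
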